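# Optimal Quantized Compressed Sensing under Arbitrary Sensing Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For sub-Gaussian sensing matrices, efficient algorithms recover a $k$-sparse vector from $m$ memoryless $L$-level measurements with the optimal error $\widetilde O(k/(mL))$. We show that this rate needs nothing beyond what unquantized sensing needs. Suppose that $N$ linear measurements, drawn from a distribution with normalized second moments, permit stable and robust recovery by some decoder. Then $m=\widetilde\Omega(N)$ dithered measurements from the same distribution let a convex program recover each fixed structured signal with error $\widetilde O(N/(mL))$, even with one bit per measurement. This gives optimal rates for Fourier, Hadamard and Pauli measurements. Under a fourth-moment bound, which covers rank-one and heavy-tailed designs, the optimal rate holds for all signals at once. Without such a bound uniformity has a polynomial price, which we determine: for subsampled Walsh–Hadamard matrices, the best uniform error over all $L$-level quantizers and all decoders is $\widetilde\Theta(L^{-1}\min\{(k/m)^{1/3},k^2/m\})$.

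## 1 Introduction

Fix $L\ge2$ and a resolution $0<\delta\le 1/(L-1)$, and put $W=(L-1)\delta$. We use the $L$-level quantizer
$$\mathcal Q(p)=\big|\{j\in\{0,\dots,L-2\}:\ p\ge j\delta\}\big|.$$
Given sensing vectors $a_1,\dots,a_m\in\mathbb R^n$, the task is to recover a structured signal $x$ in the Euclidean unit ball from
$$y_i=\mathcal Q\big(\langle a_i,x\rangle/R_i-\tau_i\big),\qquad i=1,\dots,m.\tag{1}$$
The dithers $\tau_i$ are uniform on $[-3,3]$. The scales $R_i$ are uniform on $\{1,2,4,\dots,2^{G-1}\}$, where
$$G=\lceil\log_2(mn/\eta)\rceil+2$$
and $\eta\in(0,1/2]$ is the allowed failure probability. Dithers and scales are independent of each other and of the $a_i$. They are drawn in advance and known to the decoder. For $L=2$, model (1) is dithered one-bit sensing, $\operatorname{sign}(\langle a_i,x\rangle-R_i\tau_i)$. The random scale is our only change to the usual dithered model, and Remark 1 shows why it is needed.

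**Sub-Gaussian designs.** No decoder has error $o(k/(mL))$ on $k$-sparse signals [13, 6]. Matsumoto and Mazumdar [16] attained this rate efficiently, up to logarithms, for one-bit Gaussian measurements. Chen and Yuan [6] extended it to dithered sub-Gaussian designs, several bits and general signal structures. Later work gave lower bounds for approximately sparse signals [5] and instance-optimal bounds under Gaussian design [4].

**Other designs.** Chen and Yuan close their paper by asking whether the sub-Gaussian assumption can be relaxed to cover the matrices that arise in applications. Here the picture has been much less complete.

- For partial circulant matrices, Dirksen and Mendelson [9] obtained the rate $\widetilde O(\sqrt{k/m})$.
- The same authors [8] treated heavy-tailed rows under an $L^1$–$L^2$ norm equivalence, using Hamming distance minimization, which is not known to be tractable.
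- Xu and Jacques [21] covered all matrices with the restricted isometry property (RIP). Their quantizer has infinitely many levels, and their rate is $\widetilde O((1+\delta)\sqrt{k/m})$.
- Huynh and Saab [12] handled bounded orthonormal systems by noise shaping, which is not memoryless.

Fourier sampling shows the difficulty. A $k$-sparse unit vector can have measurements equal to $\sqrt k$ on a $1/k$ fraction of the frequencies and to zero elsewhere. So there is neither a constant small-ball probability nor a bounded dynamic range.

### 1.1 Main contributions

Our main result (Theorem 3) is a reduction from quantized to linear sensing:

> *If $N$ linear measurements allow stable and robust recovery, then $m$ quantized measurements from the same distribution give error $\widetilde O(N/(mL))$.*

It assumes no tail bound, small-ball estimate or RIP, and the structure may be described by any seminorm. The decoder is consistent basis pursuit. Its analysis in [18], for sub-Gaussian designs, gives decay $m^{-1/4}$.

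We also determine what uniformity over signals costs. A fourth-moment bound reduces the cost to logarithmic factors. For Walsh–Hadamard sampling the cost is polynomial, and Theorems 1 and 4 give matching bounds. This differs from Gaussian designs, where uniformity costs only logarithms for a broad class of nonlinear observations [1].

**Table 1.** Errors proved here, up to logarithmic factors. Matrices are $d\times d$.

| Design | Signal | Fixed signal | All signals |
|---|---|---|---|
| Fourier, Hadamard, bounded orthonormal | $k$-sparse | $\frac{k}{mL}$ | $\frac1L\min\{(\frac km)^{1/3},\frac{k^2}m\}$ |
| Heavy-tailed independent entries | $k$-sparse | $\frac k{mL}$ | $\frac k{mL}$ |
| Gaussian rank-one | rank $k$ | $\frac{kd}{mL}$ | $\frac{kd}{mL}$ |
| Pauli | rank $k$ | $\frac{kd}{mL}$ | $\frac{(kd)^2}{mL}$, if $m=\widetilde\Omega((kd)^2)$ |

Every fixed-signal rate in the table is optimal. The uniform rates in the second and third rows are optimal, and the one in the first row is optimal for Walsh–Hadamard matrices. To our knowledge, these are the first guarantees for memoryless one-bit Fourier or Pauli measurements with a sample size nearly linear in the number of degrees of freedom.

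The main proof starts from an idea familiar in consistent reconstruction (see [19]): the error is governed by the few measurements that fall close to a threshold. Each of them gives only a *one-sided* constraint. The central step, Theorem 2, shows for every distribution that $\widetilde O(N)$ randomly oriented one-sided constraints can replace $N$ linear equations.

### 1.2 Notation

The letters $C,c,C_0,c_1$ denote positive absolute constants. The symbols $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide powers of $\log(mnL/\eta)$ and of the robustness constant $\kappa$ defined below. We write $\mathbb B_p^n$ for the $\ell_p$ unit ball, $\Sigma_k^n$ for the $k$-sparse vectors, $A$ for the matrix with rows $a_i$, and $p_+=\max\{p,0\}$. Matrix signals are identified with vectors through the Frobenius inner product. When a convex problem has several optimizers we take the one of least Euclidean norm, which is unique and measurable in the data.

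Section 2 gives lower bounds, Section 3 the general upper bounds, and Section 4 the examples. The main proofs are in the appendix.

## 2 Information-Theoretic Bounds

The standard counting bound [13, 6] already applies to a single random signal.

**Proposition 1.** *Fix $A$ and at most $L-1$ thresholds per row, with $m\ge k$. Let $x$ be uniform in the unit ball of a $k$-dimensional subspace. Every decoder satisfies $\mathbb P(\|\hat x-x\|_2\le r)\le(ermL/k)^k$.*

*Proof.* The hyperplanes cut the subspace into at most $(emL/k)^k$ cells of full dimension. Each cell yields one output, and a ball of radius $r$ has probability at most $r^k$. ∎

For structured matrices the uniform error can be far larger. The Walsh–Hadamard matrix of order $n=2^d$ has entries $(-1)^{\omega\cdot j}$, where $\omega,j\in\mathbb F_2^d$.

**Theorem 1 (Uniform lower bound).** *Let $A$ consist of any $m$ distinct rows of the Walsh–Hadamard matrix. Quantize each row using its own arbitrary set of at most $L-1$ thresholds. Let $2\le k\le m$ and $\Lambda=\log(8mL)$. Then there are $x,x'\in\Sigma_k^n\cap\mathbb B_2^n$ with the same quantized measurements and*
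$$\|x-x'\|_2\ge\frac cL\min\Big\{\Big(\frac k{m\Lambda}\Big)^{1/3},\ \frac{k^2}{m\Lambda^4}\Big\}.$$
*The set $\sqrt k\,\mathbb B_1^n\cap\mathbb B_2^n$ contains such a pair at distance at least $\frac cL(k/m)^{1/3}$.*

The proof is in Appendix A. The exponent $1/3$ also appears in [5], where it is caused by approximate sparsity. Here it occurs for exactly sparse signals.

**Remark 1 (A single uniform dither is not enough).** Consider Walsh–Hadamard rows and the bits $\operatorname{sign}(\langle a_i,x\rangle-\tau_i)$, with $\tau_i$ uniform on $[-\lambda,\lambda]$ and $k$ a power of two. Some $k$-sparse unit vector $\phi$ has all its measurements in $\{0,\sqrt k\}$ (see Appendix A). If $\lambda<\sqrt k/2$, then $\phi$ and $\phi/2$ give the same bits.

If $\lambda\ge\sqrt k/2$, draw $x$ as in Proposition 1 from a coordinate subspace. With probability at least $0.9$ we have $\|Ax\|_\infty\le C\sqrt{\log m}$, and on average only $O(m\sqrt{\log(m)/k})$ dithers lie in that range. Counting the cells of these hyperplanes gives error $\widetilde\Omega(\min\{1,k^{3/2}/m\})$ with constant probability.

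## 3 Consistent Reconstruction

The observations determine a polyhedron $\mathcal C(x)$ containing $x$. It consists of all $u$ such that, for every $i$ and every $j\in\{0,\dots,L-2\}$,
$$\langle a_i,u\rangle/R_i\ge\tau_i+j\delta\ \text{ if } j<y_i,\qquad \langle a_i,u\rangle/R_i\le\tau_i+j\delta\ \text{ if } j\ge y_i.$$
At most $2m$ of these constraints are needed. Given a norm $\|\cdot\|_\sharp$, the decoder is
$$\hat x\in\arg\min\{\|u\|_\sharp:\ u\in\mathcal C(x)\}.\tag{2}$$
This is a linear program for the $\ell_1$ norm and a semidefinite program for the nuclear norm. It does not use the sparsity or the rank.

### 3.1 The assumption

Let $\rho$ be a seminorm on $\mathbb R^n$, let $\kappa\ge1$, and let $N$ be a positive integer.

**Assumption 1 (Linear recoverability).** *The $a_i$ are independent copies of a vector $a$ with $\mathbb E\langle a,h\rangle^2\le\|h\|_2^2$ for all $h$. With probability at least $1/2$,*
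$$\|h\|_2\le\kappa\Big(\frac1N\sum_{i=1}^N\langle a_i,h\rangle^2\Big)^{1/2}+\rho(h)\qquad\text{for all }h\in\mathbb R^n.\tag{3}$$

**Remark 2 (Necessity).** Suppose some decoder, given $N$ linear measurements with noise of norm at most $\epsilon\sqrt N$, always errs by at most $\kappa\epsilon+\rho(x)$. Take $\epsilon^2=N^{-1}\sum_{i\le N}\langle a_i,h\rangle^2$. The zero data vector is then compatible with both $h$ and $-h$, which forces (3). The usual $\ell_2/\ell_1$ guarantee of order $s$ has this form, with $\rho=C\|\cdot\|_1/\sqrt s$. So every such theorem for normalized i.i.d. rows verifies Assumption 1.

Our bounds involve the parameters
$$\ell=\kappa\log(e\kappa N),\qquad \mu_4=\max\Big\{1,\sup_{\|h\|_2\le1,\ \rho(h)\le1}\mathbb E\langle a,h\rangle^4\Big\},\qquad \nu=\min\{N,\mu_4\}.$$
We allow $\mu_4=\infty$.

### 3.2 From equations to one-sided constraints

**Theorem 2 (One-sided recoverability).** *Under Assumption 1, let $b_i=\varepsilon_ia_i$ for $i\le M$, where the $\varepsilon_i$ are independent uniform signs. Fix $x\in\mathbb B_2^n$ and $\alpha\ge1$, and suppose $M\ge C\ell^9(N+\nu\alpha)$. With probability at least $1-e^{-\alpha}$, every $h\in\mathbb R^n$ and $\theta\ge0$ such that*
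$$\langle b_i,h\rangle\le\theta\max\{1,|\langle b_i,x\rangle|\}\quad\text{for all }i\le M\tag{4}$$
*satisfy $\|h\|_2\le C\ell^2(\theta+\rho(h))$.*

The proof is in Appendix B. Assumption 1 gives no complexity bound on which to base a chaining argument, so we extract one from (3) itself. Every unit vector with small $\rho$ has a nonnegative dual certificate supported on rows where its measurements have a common dyadic size bound $t$. These certificates are sparse, so their means have metric entropy $\widetilde O(N/t^2)$. The relevant failure probability is $\exp(-\widetilde\Omega(M/t^2))$. The factor $t^{-2}$ appears in both, which is why very spiky measurements do no harm.

### 3.3 Main theorem

For $\mathcal X\subset\mathbb B_2^n$, let $\mathscr H(\mathcal X)$ be the logarithm of the least number of balls of radius $\eta/(m^2nL)$, centered in $\mathbb B_2^n$, that cover $\mathcal X$. It is zero for a singleton, $\widetilde O(k)$ for $k$-sparse vectors, and $\widetilde O(kd)$ for $d\times d$ matrices of rank at most $k$ [3].

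**Theorem 3 (Main theorem).** *Suppose Assumption 1 holds, and take $\delta=1/(L-1)$ in (1). For $\mathcal X\subset\mathbb B_2^n$ put*
$$M=\Big\lceil C\ell^9\Big(N+\nu\big[\mathscr H(\mathcal X)+\log(3/\eta)\big]\Big)\Big\rceil.$$
*If $m\ge192\,GM$, then with probability at least $1-\eta$,*
$$\|u-x\|_2\le C\ell^2\Big(\frac{GM}{mL}+\rho(u-x)\Big)\qquad\text{for all }x\in\mathcal X,\ u\in\mathcal C(x).\tag{5}$$

The proof is in Appendix C. Since $\nu\le N$, a fixed signal always has $M=\widetilde O(N)$.

Now let $\|\cdot\|_\sharp$ be the $\ell_1$ norm or the nuclear norm. Write $\sigma_k(x)$ for the distance in this norm from $x$ to the $k$-sparse vectors or to the matrices of rank at most $k$, respectively.

**Corollary 1.** *In Theorem 3, suppose $\rho=\|\cdot\|_\sharp/\sqrt s$ with $s\ge C\ell^4k$. With probability at least $1-\eta$, the decoder (2) satisfies*
$$\|\hat x-x\|_2\le C\ell^2\frac{GM}{mL}+\frac{\sigma_k(x)}{\sqrt k}\qquad\text{for all }x\in\mathcal X.$$

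*Proof.* Let $h=\hat x-x$. From $\|x+h\|_\sharp\le\|x\|_\sharp$ we get the usual cone inequality $\|h\|_\sharp\le2\sqrt k\|h\|_2+2\sigma_k(x)$. For matrices, this reduces to the vector case through the singular value inequality $\|x+h\|_\sharp\ge\sum_j|s_j(x)-s_j(h)|$. The condition on $s$ bounds the last term of (5) by $\|h\|_2/2+\sigma_k(x)/(2\sqrt k)$. Rearranging finishes the proof. ∎

### 3.4 A complementary approach for bounded matrices

When $\nu$ is of order $k$, Theorem 3 needs $\widetilde\Omega(k^2)$ measurements for uniform sparse recovery. For bounded entries, a direct argument works from $\widetilde\Omega(k)$ measurements. We say that $A$ has the RIP of order $s$ if
$$\tfrac12\|h\|_2^2\le\tfrac1m\|Ah\|_2^2\le\tfrac32\|h\|_2^2\qquad\text{for all }h\in\Sigma_s^n.$$

**Theorem 4 (Bounded matrices).** *Let $A\in[-2,2]^{m\times n}$ be a fixed matrix with the RIP of order $s$, and let $1\le k\le s\le n$. Assume one of the following:*

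- *(a) $\mathcal X$ is a single point of $\sqrt k\,\mathbb B_1^n\cap\mathbb B_2^n$, and $mW\ge CG^4s$;*
- *(b) $\mathcal X=\sqrt k\,\mathbb B_1^n\cap\mathbb B_2^n$, and $mW\ge CG^4(s+k/W^2)$;*
- *(c) $\mathcal X=\Sigma_k^n\cap\mathbb B_2^n$, and $mW\ge CG^4sk$.*

*Then with probability at least $1-\eta$, all $x\in\mathcal X$ and $u\in\mathcal C(x)$ satisfy*
$$\|u-x\|_2\le\max\big\{112\sqrt G\,\delta,\ 6\|u-x\|_1/\sqrt s\big\}.$$

The proof is in Appendix D. For $L=2$ the quantizer does not depend on $\delta$, so $\delta$ is only a parameter of the analysis.

## 4 Instantiation for Specific Models

In each example, a known linear result together with Lemma 4 or Remark 2 gives Assumption 1 with $\kappa=O(1)$ and $\rho=C\|\cdot\|_\sharp/\sqrt s$. We then apply Corollary 1 with $s=\widetilde O(k)$. All cited results hold with probability at least $1/2$.

### 4.1 Fourier, Hadamard and bounded orthonormal systems

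Let $\mathbb Eaa^\top=I_n$ and $\|a\|_\infty\le2$. One example is a random Walsh–Hadamard row. Another is $\sqrt2$ times the real or imaginary part, chosen at random, of a random row of the discrete Fourier matrix. The RIP of order $s$ holds with $Cs\log^4n$ rows, whether they are sampled independently or form a random subset of the Walsh–Hadamard rows [20; 10, Chapter 12].

Hence, for $m=\widetilde\Omega(k)$, each fixed $x\in\mathbb B_2^n$ satisfies with probability at least $1-\eta$
$$\|\hat x-x\|_2\le\widetilde O\Big(\frac k{mL}\Big)+\frac{\sigma_k(x)}{\sqrt k}.$$
For $k$-sparse $x$, Theorem 4(a) with $s=150k$ and $W=CG^4k/m$ gives the explicit bound $CG^{9/2}k/(mL)$.

**Corollary 2 (The uniform rate).** *Let $A\in[-2,2]^{m\times n}$ have the RIP of order $150k\le n$, and let $m\ge CG^4k$. For a suitable $\delta$, with probability at least $1-\eta$, the linear program (2) satisfies*
$$\sup_{x\in\Sigma_k^n\cap\mathbb B_2^n}\|\hat x-x\|_2\le\frac{C\sqrt G}L\min\Big\{\Big(\frac{G^4k}m\Big)^{1/3},\ \frac{G^4k^2}m\Big\}.$$
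*If $A$ consists of distinct Walsh–Hadamard rows, no choice of $L$-level quantizers and decoder improves this by more than logarithmic factors.*

*Proof.* Take $W$ to be a large constant times the displayed minimum. The lower bound on $m$ ensures $W\le1$, and Theorem 4(b) or 4(c) applies with $s=150k$. The error $h$ satisfies $\|h\|_1\le2\sqrt k\|h\|_2$, and $12/\sqrt{150}<1$. So $\|h\|_2\le112\sqrt G\,W/(L-1)$. Optimality follows from Theorem 1. ∎

For one-bit sensing of $\sqrt k\,\mathbb B_1^n\cap\mathbb B_2^n$ with a random set of Walsh–Hadamard rows, use Theorem 4(b) with $W=C(G^4k/m)^{1/3}$ and $s=\lceil k/W^2\rceil$. The uniform error is $\widetilde O((k/m)^{1/3})$, again matching Theorem 1. Thus exact sparsity gives no polynomial advantage over approximate sparsity in uniform one-bit recovery until $m$ reaches about $k^{5/2}$.

### 4.2 Pauli measurements

Let $a$ be $\sqrt d$ times a uniformly random $d\times d$ tensor product of Pauli matrices. This is isotropic on the Hermitian matrices. Liu [15] proved the RIP on matrices of rank $s$ for $N\ge Csd\log^6d$. Hence, once $m=\widetilde\Omega(kd)$, each fixed Hermitian matrix of rank $k$ in the Frobenius unit ball is recovered with error $\widetilde O(kd/(mL))$.

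### 4.3 Rank-one and heavy-tailed measurements

Let $a=gg'^\top$ for independent standard Gaussian vectors $g,g'\in\mathbb R^d$. For $N\ge Csd$, Cai and Zhang [2] proved
$$c\|h\|_F\le\frac1N\sum_{i\le N}|\langle a_i,h\rangle|\le C\|h\|_F\qquad\text{whenever }\operatorname{rank}h\le s.$$
Also $\mu_4\le9$. So for $m=\widetilde\Omega(kd)$, the error is $\widetilde O(kd/(mL))$ uniformly over matrices of rank $k$ in the unit ball.

Next, let $a$ have i.i.d. entries with mean zero, variance one, and $L^p$ norm at most $C\sqrt p$ for $2\le p\le\max\{4,\log n\}$. Higher moments may be infinite. Stable and robust $\ell_2/\ell_1$ recovery of order $s$ holds for $N\ge Cs\log(en)$ [7], and $\mu_4=O(1)$. So for $m=\widetilde\Omega(k)$, the error is $\widetilde O(k/(mL))$ uniformly over $\Sigma_k^n\cap\mathbb B_2^n$.

## 5 Conclusion

For a fixed signal, the rate $\widetilde O(N/(mL))$ follows from linear recoverability alone. For all signals at once, the optimal rate follows from an additional fourth-moment bound, and it fails by a polynomial factor for Walsh–Hadamard sampling.

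We have not optimized the logarithmic factors, and those of [6] are smaller for sub-Gaussian designs. We also treat only noiseless observations. It remains open whether Assumption 1 alone implies uniform sparse recovery from a nearly linear number of one-bit measurements.

# Appendix

Lemmas 1–4 are stated and proved in Appendix E.

## A The Proof of Theorem 1 (Uniform Lower Bound)

**A direction seen by few rows.** Choose a power of two $K\in(k/4,k/2]$ and a subspace $V\subset\mathbb F_2^d$ with $K$ elements. Among the $K$ cosets of $V^\perp$, some coset $\omega_0+V^\perp$ contains at most $m/K$ of the sampled rows. Call this set of rows $I$. The $K$-sparse unit vector
$$\phi=K^{-1/2}\sum_{j\in V}(-1)^{\omega_0\cdot j}e_j$$
satisfies $\langle a_i,\phi\rangle=\sqrt K\,\mathbf 1(i\in I)$.

With $c_1$ sufficiently small, set
$$\lambda_0=c_1\min\Big\{\Big(\frac k{m\Lambda}\Big)^{1/3},\frac{k^2}{m\Lambda^4}\Big\},\qquad D=4\lambda_0|I|\le\frac{16\lambda_0m}k,\qquad J=\lceil\log_2L\rceil\le2\Lambda.$$
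Let $\lambda_{r+1}=\lambda_r(\frac12-\frac1{4J})$. We construct points $x_0,\dots,x_J$. The *window* of row $i\in I$ at stage $r$ is the open interval $\langle a_i,x_r\rangle+(0,\lambda_r\sqrt K)$. Writing $n_i$ for the number of thresholds of row $i$ in its window, we maintain
$$\max_{i\in I}n_i\le(L-1)2^{-r},\qquad\sum_{i\in I}n_i\le D(L-1)2^{-r}.\tag{6}$$

**The initial point.** Consider the candidates $j\lambda_0\phi$ for $0\le j<\lfloor1/(2\lambda_0)\rfloor$. There are at least $1/(4\lambda_0)$ of them, and in each row their windows are disjoint. By averaging, one candidate $x_0$ satisfies (6). It has $\|x_0\|_2\le1/2$.

**Halving the windows.** Split each stage-$r$ window into two open halves. Choose the side, left ($\sigma=0$) or right ($\sigma=1$), that contains fewer thresholds in total. Call a row *crowded* if its half on that side contains more than $(L-1)2^{-r-1}$ thresholds.

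By (6), at most $D$ rows are crowded, and the opposite half of each has fewer than $(L-1)2^{-r-1}$ thresholds. Assign the opposite half to the crowded rows and the chosen side to all others. The assigned halves satisfy (6) with $r+1$ in place of $r$.

The half assigned to row $i$ is
$$\langle a_i,x_r+\tfrac12\sigma\lambda_r\phi\rangle+\xi_i+(0,\tfrac12\lambda_r\sqrt K),$$
where $\xi\in\mathbb R^m$ equals $\pm\frac12\lambda_r\sqrt K$ on crowded rows and is zero elsewhere. Thus $\|\xi\|_2\le\frac12\lambda_r\sqrt{KD}$. Since $AA^\top=nI_m$, the vector $z=A^\top\xi/n$ satisfies
$$Az=\xi,\qquad\|z\|_2=\|\xi\|_2/\sqrt n,\qquad\|z\|_1\le\|\xi\|_2.$$

If $\xi=0$, put $z_r=0$. Otherwise $1\le D\le16c_1k/\Lambda^4$, so $q=\lfloor k/(2J)\rfloor\ge k/(4J)\ge1$. Lemma 3 gives a $q$-sparse $z_r$ with
$$\|Az_r-\xi\|_\infty\le\|\xi\|_2\sqrt{8\Lambda/q}\le\frac{\lambda_r\sqrt K}{8J},\qquad\|z_r\|_2\le\frac{3\|\xi\|_2}{\sqrt q}\le3\lambda_r\sqrt{DJ}.$$
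The first bound uses $D\le k/(512\Lambda J^3)$, which holds for small $c_1$. Put
$$x_{r+1}=x_r+\Big(\frac\sigma2+\frac1{8J}\Big)\lambda_r\phi+z_r.$$
Every new window lies inside its assigned half, so (6) is preserved.

**The final pair.** At stage $J$, (6) shows that no window contains a threshold. Rows outside $I$ are orthogonal to $\phi$. Hence $x=x_J+\frac13\lambda_J\phi$ and $x'=x_J+\frac23\lambda_J\phi$ have the same quantized measurements. Their distance is
$$\tfrac13\lambda_02^{-J}\big(1-\tfrac1{2J}\big)^J\ge\frac{\lambda_0}{12L}.$$
Each has at most $K+J\lfloor k/(2J)\rfloor\le k$ nonzero entries. Each has norm at most $\frac12+2\lambda_0+6\lambda_0\sqrt{DJ}\le1$, because $\lambda_0^2DJ\le32c_1^3$.

For the last claim of the theorem, take $\lambda_0=c_1(k/m)^{1/3}$ and use $z_r=z$ without sparsifying. Then $\sum_r\|z_r\|_1\le\lambda_0\sqrt{KD}$ and $\sum_r\|z_r\|_2\le\lambda_0\sqrt D$, while $\lambda_0^2D\le16c_1^3$. So both points lie in $\sqrt k\,\mathbb B_1^n\cap\mathbb B_2^n$. ∎

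## B The Proof of Theorem 2 (One-Sided Recoverability)

Let $\beta$ be the least power of two with $\beta^2\ge C_0\kappa^4\nu$, where $C_0$ is large. The *levels* are $t\in\{1,2,4,\dots,\beta/2\}$, and there are $J=\log_2\beta$ of them. Put
$$\gamma=(80\kappa J)^{-2},\qquad F(z)=\|z\|_2+\rho(z),$$
$$\mathcal K=\{g:\|g\|_2\le1,\ \rho(g)\le\gamma/32\},\qquad\|v\|_{\mathcal K^\circ}=\sup_{g\in\mathcal K}\langle v,g\rangle.$$
Note that $1/\gamma\le C\ell^2$. Let $\mathcal S$ be the set of unit vectors in $\mathcal K$. For $h\in\mathcal S$ define
$$\zeta_h(a)=\max\{1,|\langle a,h\rangle|,|\langle a,x\rangle|\},\qquad\Omega_t(h)=\{a:\ t\le\zeta_h(a)<2t\}.$$
These sets are symmetric. Since $\mathbb E\zeta_h(a)^2\le3$,
$$\mathbb P(\zeta_h(a)\ge t)\le3/t^2\qquad\text{for all }t>0.\tag{7}$$

### (i) Every direction has a rigid level

Fix $h\in\mathcal S$ and write $\Omega_t=\Omega_t(h)$. For a batch of $2N$ rows let
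$$\Phi_t=\min_z\Big\{F(z)+\frac t{2N}\sum_{i\le2N}\mathbf 1(b_i\in\Omega_t)\langle b_i,h-z\rangle_+\Big\}.$$
We claim that
$$\mathbb E\Phi_t\ge\gamma\quad\text{for some level }t=t(h).\tag{8}$$

Let $\sigma_i$ be independent uniform elements of $\{0,1\}$. By Lemma 1, applied conditionally on the $a_i$, the variable $\Phi_t$ has the same law as
$$\Psi_t=\min_z\Big\{F(z)+\frac t{2N}\sum_{i\le2N}\sigma_i\mathbf 1(a_i\in\Omega_t)|\langle a_i,h-z\rangle|\Big\}.$$
Taking $z=h$ shows $\Psi_t\le2$. Let $z_t$ be the minimizer, and let $z_t^{(i)}$ be the minimizer with the $i$th term deleted. The latter is independent of $a_i$ and has norm at most $\Psi_t$. Therefore
$$\mathbb E\langle a_i,z_t^{(i)}\rangle^2\le\mathbb E\|z_t^{(i)}\|_2^2\le\mathbb E\Psi_t^2\le2\,\mathbb E\Psi_t.\tag{9}$$

Define the residuals $r_{t,i}=\sigma_i\big(\mathbf 1(a_i\in\Omega_t)\langle a_i,h\rangle-\langle a_i,z_t\rangle\big)$. They satisfy
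$$r_{t,i}^2\le4t\,\mathbf 1(a_i\in\Omega_t)|r_{t,i}|+\langle a_i,z_t^{(i)}\rangle^2.\tag{10}$$
This is trivial if $\sigma_i=0$. If $\sigma_i=1$ and $a_i\notin\Omega_t$, then $z_t=z_t^{(i)}$ and equality holds. In the remaining case, comparing the two minimization problems gives
$$|r_{t,i}|\le|\langle a_i,h-z_t^{(i)}\rangle|\le2t+|\langle a_i,z_t^{(i)}\rangle|.$$
Multiplying by $|r_{t,i}|$ and using $pq\le(p^2+q^2)/2$ proves (10).

Summing (10) over $i$ and using (9), we obtain
$$\mathbb E\|r_t\|_2^2\le2N(4\,\mathbb E\Psi_t+2\,\mathbb E\Psi_t)=12N\,\mathbb E\Psi_t.\tag{11}$$

The rows above the top level contribute $r_{\infty,i}=\sigma_i\mathbf 1(\zeta_h(a_i)\ge\beta)\langle a_i,h\rangle$. If $\nu=N$, then (7) gives $\mathbb P(r_\infty\ne0)\le6/C_0$. If $\nu=\mu_4$, then Cauchy–Schwarz and (7) give
$$\kappa^2\,\mathbb E\|r_\infty\|_2^2/N\le\kappa^2\sqrt{3\mu_4}/\beta\le\sqrt{3/C_0}.$$
In both cases, for large $C_0$, we have $\kappa\|r_\infty\|_2/\sqrt N\le1/4$ with probability at least $7/8$.

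With probability at least $1/4$, at least $N$ of the $\sigma_i$ equal one and the first $N$ corresponding rows satisfy (3). On this event apply (3) to $h-z$, where $z=\sum_tz_t$. Since $\sigma_i\langle a_i,h-z\rangle=\sum_tr_{t,i}+r_{\infty,i}$, we get
$$1\le\|h-z\|_2+\|z\|_2\le Z+\frac{\kappa\|r_\infty\|_2}{\sqrt N}+\rho(h),\qquad Z:=\sum_t\Big(\Psi_t+\frac{\kappa\|r_t\|_2}{\sqrt N}\Big).$$
Thus $\mathbb P(Z\ge1/2)\ge1/8$, and so $\mathbb EZ\ge1/16$. If $\mathbb E\Psi_t<\gamma$ for all $t$, then (11) would give
$$\mathbb EZ\le J(\gamma+\kappa\sqrt{12\gamma})<5\kappa J\sqrt\gamma=1/16.$$
This proves (8). From now on write $\Omega(h)=\Omega_{t(h)}(h)$.

### (ii) Nonnegative certificates

Let $\mathcal D=\{d:\langle d,z\rangle\le\rho(z)\text{ for all }z\}$. This set is compact and convex, and $\rho(z)=\max_{d\in\mathcal D}\langle d,z\rangle$. Let $t=t(h)$. Write each term of $\Phi_t$ as a maximum of affine functions and apply the minimax theorem. This yields random $w_i$, $v\in\mathbb B_2^n$ and $d\in\mathcal D$ such that
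$$0\le w_i\le\frac t{2N}\mathbf 1(b_i\in\Omega(h)),\qquad\sum_{i\le2N}w_ib_i=v+d,\qquad\langle v+d,h\rangle=\Phi_t.$$
Define the deterministic vector $v_h=\mathbb Ev\in\mathbb B_2^n$. By (8),
$$\langle v_h,h\rangle\ge\gamma-\gamma/32.\tag{12}$$

Put $T_0=\lceil(32/\gamma)^2\rceil$ and $M_0=2NT_0$. Given $M'=2NT$ rows with $T\ge T_0$, average the certificates of the $T$ independent batches. The result is a vector
$$u_h=\sum_{i\le M'}w_ib_i,\qquad0\le w_i\le\frac t{M'}\mathbf 1(b_i\in\Omega(h)).\tag{13}$$
The average of the $v$-parts is within $T^{-1/2}$ of $v_h$ in expected Euclidean norm. The average of the $d$-parts lies in $\mathcal D$. Hence
$$\|u_h\|_{\mathcal K^\circ}\le2,\qquad\mathbb E\|u_h-v_h\|_{\mathcal K^\circ}\le T^{-1/2}+\gamma/32\le\gamma/16.\tag{14}$$

### (iii) The certificates have small entropy

Fix a level $t$. Let $\mathcal N_t$ be a maximal subset of $\{h\in\mathcal S:t(h)=t\}$ whose vectors $v_h$ are pairwise more than $\gamma/2$ apart in $\|\cdot\|_{\mathcal K^\circ}$. This is a finite deterministic set.

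To bound its size, draw an auxiliary sample of $M_0$ rows. Call $h\in\mathcal N_t$ *good* if $\|u_h-v_h\|_{\mathcal K^\circ}\le\gamma/8$ and at most $q=12M_0/t^2$ auxiliary rows lie in $\Omega(h)$. By (7), (14) and Markov's inequality, each $h$ is good with probability at least $1/4$. Fix a realization in which at least a quarter of $\mathcal N_t$ is good.

The corresponding vectors $u_h$ are $\gamma/4$-separated and have norm at most $2$. Each lies in the span of at most $q$ auxiliary rows. There are at most $(M_0+1)^q$ such spans, and by volume comparison each contains at most $(1+16/\gamma)^q$ of these vectors. Since $1/\gamma\le M_0$,
$$|\mathcal N_t|\le4\exp\big(CM_0\log(M_0)/t^2\big).\tag{15}$$

For $h\in\mathcal N_t$ let $\mathcal K_h=\{g\in\mathcal K:\langle v_h,g\rangle\ge\gamma/4\}$. As $t$ and $h$ vary, these sets cover $\mathcal S$. Indeed, if $t(g)=t$, maximality gives $h\in\mathcal N_t$ with $\|v_g-v_h\|_{\mathcal K^\circ}\le\gamma/2$. Then (12) gives $\langle v_h,g\rangle\ge15\gamma/32$.

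### (iv) Concentration and conclusion

Discarding fewer than $2N$ rows, we may assume that $2N$ divides $M$. For $h\in\mathcal N_t$ put
$$X_h=\min_{g\in\mathcal K_h}\frac tM\sum_{i\le M}\mathbf 1(b_i\in\Omega(h))\langle b_i,g\rangle_+.$$
By (13) with $M'=M$,
$$X_h\ge\min_{g\in\mathcal K_h}\langle u_h,g\rangle\ge\gamma/4-\|u_h-v_h\|_{\mathcal K^\circ}.$$
So $\mathbb EX_h\ge3\gamma/16$ by (14). For fixed $g$, each summand has second moment at most $t^2/M^2$. Lemma 2 gives
$$\mathbb P(X_h\le\gamma/8)\le\exp\big(-\gamma^2M/(512t^2)\big).$$
By (7) and Chernoff's inequality, more than $6M/t^2$ rows lie in $\Omega(h)$ with probability at most $e^{-M/t^2}$.

We have $M_0\le C\ell^4N$, $\log M_0\le C\ell$ and $\beta^2\le C\kappa^4\nu$. The assumed size of $M$ therefore ensures
$$\gamma^2M/1024\ge\max\big\{CM_0\log M_0,\ \beta^2(\alpha+\log(8J))\big\}.$$
By (15), the probability that either bad event occurs for some $t$ and some $h\in\mathcal N_t$ is at most
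$$\sum_t8\exp\Big(\frac{CM_0\log M_0-\gamma^2M/512}{t^2}\Big)\le8J\exp\Big(-\frac{\gamma^2M}{1024\beta^2}\Big)\le e^{-\alpha}.$$

Suppose no bad event occurs, and let $h'\ne0$ satisfy (4). If $\rho(h')>\gamma\|h'\|_2/32$, the conclusion holds. Otherwise $h'/\|h'\|_2\in\mathcal K_h$ for some $t$ and some $h\in\mathcal N_t$. On $\Omega(h)$ the right side of (4) is at most $2t\theta$, so
$$\frac\gamma8\le X_h\le\frac tM\cdot\frac{6M}{t^2}\cdot\frac{2t\theta}{\|h'\|_2}.$$
Thus $\|h'\|_2\le96\theta/\gamma\le C\ell^2\theta$. ∎

## C The Proof of Theorem 3 (Main Theorem)

Put $\alpha=\mathscr H(\mathcal X)+\log(3/\eta)$ and $\theta=24GM\delta/m$. Then $\theta\le\delta/8$.

**Selecting rows near a threshold.** Fix a center $x_0$ of the cover of $\mathcal X$. Let $R_i^0$ be the least available scale that is at least $|\langle a_i,x_0\rangle|$, and put $p_i=\langle a_i,x_0\rangle/R_i^0\in[-1,1]$. If no such scale exists, put $R_i^0=1$ and $p_i=0$.

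Set $\varepsilon_i=1$ if $R_i=R_i^0$ and some threshold $\tau_i+j\delta$ lies in $[p_i+\theta,p_i+2\theta]$. Set $\varepsilon_i=-1$ if $R_i=R_i^0$ and some threshold lies in $[p_i-2\theta,p_i-\theta]$. Otherwise set $\varepsilon_i=0$.

The $2(L-1)$ intervals of values of $\tau_i$ involved here are disjoint, because $4\theta<\delta$. They all lie in $[-3,3]$. Hence
$$\mathbb P(\varepsilon_i=1\mid a_i)=\mathbb P(\varepsilon_i=-1\mid a_i)=\frac{(L-1)\theta}{6G}=\frac{4M}m.$$
In particular, $\varepsilon_i$ is independent of $a_i$.

The number of nonzero $\varepsilon_i$ is binomial with mean $8M$. It is less than $M$ with probability at most $e^{-M}\le e^{-\alpha}$. Conditionally on the set of these indices, the vectors $\varepsilon_ia_i$ are distributed as in Theorem 2. So, except with probability $2e^{-\alpha}$, the conclusion of Theorem 2 holds for the selected rows and the point $x_0$. A union bound over the centers costs $2\eta/3$.

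**Passing to every signal.** Since $\mathbb E\|a\|_2^2\le n$, we have $\max_i\|a_i\|_2\le\sqrt{3mn/\eta}\le2mn/\eta$ except with probability $\eta/3$. On this event the required scale $R_i^0$ always exists. Moreover, if $x$ lies in the covering ball centered at $x_0$, then
$$|\langle a_i,x-x_0\rangle|\le2/(mL)<\theta.$$

Let $u\in\mathcal C(x)$. If $\varepsilon_i=1$, the selected threshold lies above $\langle a_i,x\rangle/R_i$ by at most $3\theta$, and $\langle a_i,u\rangle/R_i$ does not exceed it. The case $\varepsilon_i=-1$ is symmetric. Thus every selected row satisfies
$$\langle\varepsilon_ia_i,u-x\rangle\le3\theta R_i^0\le6\theta\max\{1,|\langle a_i,x_0\rangle|\}.$$
Theorem 2 now gives (5). ∎

## D The Proof of Theorem 4 (Bounded Matrices)

We combine dyadic level sets with Maurey's approximation, as in proofs of the RIP for Fourier matrices [20, 11].

Let $t$ range over the powers of two in $[1/4,\sqrt s]$. There are at most $G$ of them. Let $R=R(t)$ be the least available scale that is at least $28t\sqrt G$, or the largest scale if there is none. Then $t\le R\le56t\sqrt G$.

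**Many rows see the error.** Let $x\in\mathcal X$, $u\in\mathcal C(x)$ and $h=u-x$. We may assume $\|h\|_2>6\|h\|_1/\sqrt s$. For $g=h/\|h\|_2$, Lemma 4 gives $\|Ag\|_2^2\ge m/8$ and $\|Ax\|_2^2\le6m$. Also $\|Ag\|_\infty\le\sqrt s/3$.

The entries of $Ag$ below $1/4$ in absolute value contribute at most $m/16$ to $\|Ag\|_2^2$. So for some $t$, at least $m/(64Gt^2)$ entries have absolute value in $[t,2t)$. At most $m/(128Gt^2)$ entries of $Ax$ exceed $R$ in absolute value. This follows from Markov's inequality when $R\ge28t\sqrt G$, and from $\|Ax\|_\infty\le2\sqrt n\le R$ otherwise. Hence at least $m/(128Gt^2)$ rows satisfy
$$|\langle a_i,g\rangle|\ge t,\qquad|\langle a_i,x\rangle|\le R.\tag{16}$$

**Approximation.** By Lemma 3, there is $g'$ with $\|A(g-g')\|_\infty\le t/4$, taken from a fixed set of logarithmic size at most $CG^2s/t^2$. There is also $x'$ with $\|A(x-x')\|_\infty\le Wt/4$, taken from a fixed set of logarithmic size $E_t$, as follows.

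- In case (a), $E_t=0$.
- In case (b), Lemma 3 gives $E_t\le CG^2(1+k/(Wt)^2)$.
- In case (c), take a Euclidean net of radius $W/(32\sqrt k)$ on each support. Since $W\ge1/m$, this gives $E_t\le CGk$.

For each triple $(t,g',x')$, put $p_i=\langle a_i,x'\rangle/R$ and
$$I=\{i:\ |\langle a_i,g'\rangle|\ge3t/4,\ |p_i|\le5/4\}.$$
By (16), we need only consider triples with $|I|\ge m/(128Gt^2)$.

**Some row blocks the error.** Call $i\in I$ *blocking* if $R_i=R$ and the interval $[p_i-W/4,p_i+W/4]$ is contained in

- $(\tau_i-\delta,\tau_i-\delta+W)$, when $\langle a_i,g'\rangle>0$;
- $(\tau_i,\tau_i+W)$, when $\langle a_i,g'\rangle<0$.

In each case $\tau_i$ must lie in a subinterval of $[-3,3]$ of length $W/2$. So the rows of $I$ are blocking independently, each with probability $W/(12G)$. A given triple has no blocking row with probability at most $\exp(-mW/(1536G^2t^2))$.

Since $t^2\le s$, each of (a)–(c) implies $mW/(G^2t^2)\ge C(G^2s/t^2+E_t+G)$. By a union bound, every triple has a blocking row with probability at least $1-\eta$.

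For a blocking row, $\langle a_i,g\rangle$ has the sign of $\langle a_i,g'\rangle$ and absolute value at least $t/2$. On that side of $\langle a_i,x\rangle/R$ there is a threshold within distance $\delta$. Consistency gives $\|h\|_2\,t/2\le\delta R$, and so $\|h\|_2\le112\sqrt G\,\delta$. ∎

## E Technical Lemmas

The first lemma is a version for convex functions of the counting property of Lawrence's lopsided sets [14], which arise from the orthants met by a convex set.

**Lemma 1 (Signs and selectors).** *Let $F:\mathbb R^n\to\mathbb R$ be convex and coercive, and let $\lambda_1,\dots,\lambda_M$ be affine. Let $\varepsilon_i\in\{\pm1\}$ and $\sigma_i\in\{0,1\}$ be independent and uniform. Then $\min\{F+\sum_i(\varepsilon_i\lambda_i)_+\}$ and $\min\{F+\sum_i\sigma_i|\lambda_i|\}$ have the same law.*

*Proof.* Replace the terms one at a time, conditioning on the others and absorbing them into $F$. It suffices to treat a single affine function $\lambda$. Let $z^*$ minimize $F$, and assume by symmetry that $\lambda(z^*)\ge0$. Then $\min\{F+(-\lambda)_+\}=\min F$.

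If $\lambda(z)<0$, the segment $[z,z^*]$ contains a point $z'$ with $\lambda(z')=0$ and $F(z')\le F(z)$. So both $F+\lambda_+$ and $F+|\lambda|$ attain their minima on $\{\lambda\ge0\}$, where they agree. The two equally likely values of the minimum are therefore the same in both models. ∎

The next lemma extends Maurer's inequality for nonnegative sums [17] to minima of such sums.

**Lemma 2 (Lower tail).** *Let $b_1,\dots,b_M$ be i.i.d. Let $f_g\ge0$ depend continuously on $g$ in a compact set, with $\mathbb Ef_g(b_1)^2\le\sigma^2$ for all $g$. Then $X=\min_g\sum_if_g(b_i)$ satisfies $\mathbb P(X\le\mathbb EX-r)\le\exp(-r^2/(2M\sigma^2))$ for all $r>0$.*

*Proof.* Let $X^{(i)}$ be the minimum without the $i$th term. Fix the other variables, and let $g$ attain $X^{(i)}$. Then $0\le X-X^{(i)}\le f_g(b_i)$, so $X-X^{(i)}$ has conditional second moment at most $\sigma^2$.

Write $\mathbb E_i$ for conditioning on $b_1,\dots,b_i$, and put $Y_i=\mathbb E_i(X-X^{(i)})\ge0$. Since $X^{(i)}$ does not depend on $b_i$,
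$$\mathbb E_iX-\mathbb E_{i-1}X=Y_i-\mathbb E_{i-1}Y_i,\qquad\mathbb E_{i-1}Y_i^2\le\sigma^2.$$
For $\lambda>0$, the inequality $e^{-y}\le1-y+y^2/2$ on $y\ge0$ gives $\mathbb E_{i-1}e^{-\lambda(Y_i-\mathbb E_{i-1}Y_i)}\le e^{\lambda^2\sigma^2/2}$. Iterate over $i$ and apply Markov's inequality with $\lambda=r/(M\sigma^2)$. ∎

**Lemma 3 (Maurey's approximation).** *Let $A\in[-2,2]^{m\times n}$, $r>0$ and $q\in\mathbb N$. There is a set of at most $(2n+1)^q$ vectors, all $q$-sparse, in which every $z\in r\mathbb B_1^n$ has an approximant $z'$ with*
$$\|A(z-z')\|_\infty\le r\sqrt{8\log(8m)/q},\qquad\|z-z'\|_2\le2r/\sqrt q.$$

*Proof.* Write $z$ as the mean of a random element of $\{0,\pm re_1,\dots,\pm re_n\}$, and average $q$ independent copies. By Hoeffding's inequality and a union bound, the first estimate fails with probability at most $1/4$. By Markov's inequality, so does the second. ∎

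**Lemma 4 (Block decomposition).** *Suppose a seminorm $\mathcal A$ satisfies $\underline c\|h\|_2\le\mathcal A(h)\le\overline c\|h\|_2$ on $\Sigma_s^n$. Then for every $h$,*
$$\underline c\|h\|_2-(\underline c+\overline c)\frac{\|h\|_1}{\sqrt s}\le\mathcal A(h)\le\overline c\Big(\|h\|_2+\frac{\|h\|_1}{\sqrt s}\Big).$$
*The same holds for matrices, with rank and nuclear norm in place of sparsity and $\ell_1$ norm.*

*Proof.* Split $h=h_0+h_1+\cdots$ into blocks of $s$ entries, or $s$ singular values, in decreasing order of magnitude. Then $\sum_{j\ge1}\|h_j\|_2\le\|h\|_1/\sqrt s$. Both inequalities follow from the triangle inequality and the hypothesis applied to each block. ∎
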